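\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\arsinh}{\mathop{\mathrm{arsinh}}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Lyapunov exponents for strong scatterers in 2-D]{Quenched and generalized Lyapunov exponents of the 2-dimensional Anderson model with strong scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of the wave function in the two-dimensional Anderson model has been calculated exactly for the second moment. We treat all non-negative moments and the logarithm, for scatterers of strength $W$ and arbitrary concentration $\rho$. At the band centre the degree of the wave function as a polynomial in $W$ evolves exactly as an exclusion process. We deduce that the generalized Lyapunov exponent of order $\delta$ obeys $\sinh(\delta\gamma_\delta/2)=\sqrt{\rho}\,\sinh(\frac12\delta\ln W_{\rm eff})$, where $W_{\rm eff}/W$ lies between two constants independent of $W$ and $\rho$. For the binary alloy the quenched exponent lies between $\sqrt\rho\,\ln W$ and $\sqrt\rho\,(\ln W+1)$ for every $W>1$. In the limit of strong scattering we also obtain the quenched exponent for every even periodic strip, its scaling function, a band-centre anomaly and Tracy--Widom fluctuations.
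\end{abstract}

\pacs{72.15.Rn, 71.23.An, 05.40.-a}

\maketitle

\section{Introduction}

A linear recursion with random coefficients has many growth rates. Each moment of the solution has its own, and all of them can differ from the rate seen in a typical sample. The second moment is often accessible because it obeys a closed linear equation. The typical, or quenched, rate obeys no such equation. When the recursion couples infinitely many variables, this rate is known only in exceptional cases.

The Schr\"odinger equation of the Anderson model \cite{Anderson}, solved layer by layer, is a recursion of this kind. In one dimension (1-D) the rates $\gamma_\delta$ defined by the moments $\langle|\psi_n|^\delta\rangle$ can be found algebraically for even $\delta$ \cite{Molinari}. In two dimensions (2-D) scaling theory predicts localization at any disorder \cite{Abrahams}. A recent preprint announces a proof of pure point spectrum for uniformly distributed potentials \cite{OpenAI}, but this statement on the spectral type does not give the growth rates.

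The starting point of our work is the paper of Kuzovkov, von Niessen, Kashcheyevs and Hein \cite{Kuzovkov}. For a 2-D lattice of infinite width with centred potentials of variance $\sigma^2$ they solved the equations for the second moments, and found at the band centre
\begin{equation}\label{old}
2\sinh\gamma_2=\sigma .
\end{equation}
They regarded the logarithmic exponent $\gamma_0$ as analytically out of reach. They also interpreted a second branch of their solution, present for $\sigma<2$, as a coexisting metallic phase. This interpretation was disputed in refs.~\cite{Markos,Suslov,Suslov2}. Suslov obtained the whole spectrum of second-moment exponents and stressed that $\gamma_2$ belongs to its upper end. The calculation was also extended to higher dimensions \cite{Kuzovkov2}. All these solutions concern $\delta=2$. For the logarithm there are expansions in the disorder at fixed width \cite{SB1} and in the impurity concentration in 1-D \cite{SB2}.

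Here we determine the dependence on $\delta$, including $\delta=0$, for strong scatterers at any concentration. The basic idea is to regard the wave function as a polynomial in the impurity strength $W$ and to follow its degree. At the band centre this degree is exactly the height function of the totally asymmetric exclusion process with parallel update. The remaining task is to show that neither cancellations nor the lower powers of $W$ do more than change $W$ by a bounded factor. The outcome, eq.~(\ref{main}) below, extends eq.~(\ref{old}) to all orders, with error bounds valid at finite $W$.

Analogies between localized waves and directed polymers are well established \cite{NSS,Medina,Somoza}. Kotowski and Vir\'ag \cite{KV} made one of them exact for a honeycomb lattice with specially distributed hopping elements. The solution of the exclusion process is due to others \cite{JPS,Johansson,Okounkov,Schreck}, and we quote what we need. Its identification with the degree, and the resulting estimates for the square lattice with diagonal disorder, are to our knowledge new.

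In section 2 we introduce the method in 1-D. Section 3 contains the derivation for the 2-D lattice. In section 4 we state the results and discuss other energies, self-averaging and finite-size scaling.

\section{1-D case}

\subsection{Recursion relation}

Throughout the paper the on-site potentials are
\begin{equation}
\varepsilon_x=W\eta_x v_x ,
\end{equation}
where all $\eta_x$ and $v_x$ are independent. The variable $\eta_x$ equals 1 with probability $\rho\in(0,1)$, in which case $x$ is called an impurity, and 0 otherwise. We put $r=\sqrt\rho$. The $v_x$ have a common law, and we write $\|v\|_q=\langle|v|^q\rangle^{1/q}$. Two classes are considered:
\begin{itemize}
\item[(C)] $v$ has a density bounded by $p$, and $\|v\|_1<\infty$. We put $a=1/(2ep)$.
\item[(B)] $v\equiv1$, the binary alloy. We put $a=1$.
\end{itemize}
In both classes $\|v\|_1\ge a$. In this section we use class (C).

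The Schr\"odinger equation is $\psi_{n+1}+\psi_{n-1}=(E-\varepsilon_n)\psi_n$, with $\psi_0=0$ and $\psi_1=1$. At $E=0$ the amplitude $\phi_n=(-1)^{n-1}\psi_n$ obeys $\phi_{n+1}+\phi_{n-1}=\varepsilon_n\phi_n$. The solution without disorder is $g_n=\sin(n\pi/2)$, and iteration gives
\begin{equation}\label{chain1}
\phi_n=\sum_{k\ge0}\ \sum_{0<n_1<\dots<n_k<n}g_{n-n_k}\cdots g_{n_2-n_1}\,g_{n_1}\,\varepsilon_{n_1}\cdots\varepsilon_{n_k}.
\end{equation}
The degree $K$ of this polynomial in $W$ is the length of the longest sequence of impurities for which all gaps are odd.

Up to one unit, such a sequence is found by always taking the nearest admissible impurity. The gaps are then independent and equal $1+2j$ with probability $\rho(1-\rho)^j$. Hence $K/n\to\rho/(2-\rho)$ with probability one.

\subsection{Lyapunov exponents}

We denote by $\gamma_\delta^{+}$ and $\gamma_\delta^{-}$ the upper and lower limits, as $n\to\infty$, of
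\begin{equation}
\frac{1}{n\delta}\ln\langle|\psi_n|^\delta\rangle\quad(\delta\neq0),\qquad \frac1n\ln|\psi_n|\quad(\delta=0).
\end{equation}
In 2-D, $\psi_n$ stands for $\psi_{n,0}$. A bound written for $\gamma_\delta$ is asserted for both limits, and with probability one if $\delta=0$. Markov's inequality and the Borel--Cantelli lemma give
\begin{equation}\label{order}
\gamma_0^+\le\gamma_\delta^+\qquad(\delta>0).
\end{equation}

\subsection{From the degree to the amplitude}\label{general}

On every lattice used below, the amplitude produced in layer $n$ by a point source has the same form as eq.~(\ref{chain1}):
\begin{equation}\label{form}
\phi=\sum_\Gamma g(\Gamma)\prod_{x\in\Gamma}\varepsilon_x,\qquad |g(\Gamma)|\ge g_0^{|\Gamma|+1}.
\end{equation}
The sum runs over distinct sets $\Gamma$, called chains, which have at most one site in each layer. The constant $g_0>0$ equals 1 at $E=0$. Let $K$ be the largest size of a chain consisting of impurities, with $K=-\infty$ if there is none.

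To exclude cancellations we average over one potential at a time, as in the fractional moment method \cite{AM}. Let $0<\theta<1$. Among densities bounded by $p$, the mean of $|v+t|^{-\theta}$ is largest for the uniform density centred at $-t$. Therefore, for real $A$ and $B$,
\begin{equation}\label{one}
\langle|Av+B|^{-\theta}\rangle\le(a_\theta|A|)^{-\theta},\qquad a_\theta=\frac{(1-\theta)^{1/\theta}}{2p}.
\end{equation}
As $\theta\to0$ we have $a_\theta\to a$. Jensen's inequality then gives $\langle|Av+B|^\delta\rangle\ge(a|A|)^\delta$ for all $\delta>0$.

Fix the impurity positions, suppose that $K\ge0$, and choose a longest impurity chain $\Gamma$. The amplitude is affine in each $v_x$. Averaging over $v_x$ with the above inequalities replaces it by its derivative with respect to $v_x$. After this has been done for all $x\in\Gamma$, only impurity chains containing $\Gamma$ survive. Since $\Gamma$ is longest, what remains is the constant $g(\Gamma)W^K$. Thus
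\begin{eqnarray}
\langle|\phi|^{-\theta}\rangle_v\le g_0^{-\theta}(a_\theta g_0W)^{-\theta K},\label{neg}\\
\langle|\phi|^{\delta}\rangle_v\ge g_0^{\delta}(a g_0W)^{\delta K}.\label{pos}
\end{eqnarray}

In the other direction, for $W\ge1$,
\begin{equation}\label{maj}
|\phi|\le W^K\tilde\phi,\qquad \tilde\phi=\sum_\Gamma|g(\Gamma)|\prod_{x\in\Gamma}|v_x|,\qquad\langle\tilde\phi\rangle\le e^{\kappa n},
\end{equation}
with $\kappa=\ln(3+|E|+\|v\|_1)$. Indeed, $\tilde\phi$ is bounded by the solution of the recursion with all signs made positive. In 1-D and 2-D this recursion has the diagonal coefficient $|E|+|v_x|$ and at most three further coefficients, each equal to 1.

Suppose that $K/n\to u>0$ with probability one. We apply Markov's inequality and the Borel--Cantelli lemma to eqs.~(\ref{neg}) and (\ref{maj}), and let $\theta\to0$. This gives
\begin{equation}\label{rough}
u\ln(ag_0W)\le\gamma_0\le u\ln W+\kappa\qquad(W\ge1).
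\end{equation}
In 1-D at $E=0$ we obtain the elementary result $\gamma_0=\rho(2-\rho)^{-1}\ln W+O(1)$.

\section{2-D case}

\subsection{Recursion relation}

A site is written $x=(n,m)$, with the layer index $n\ge0$ and $m\in\mathbb{Z}$. We solve
\begin{equation}
\psi_{n+1,m}+\psi_{n-1,m}+\psi_{n,m+1}+\psi_{n,m-1}=(E-\varepsilon_{n,m})\psi_{n,m}
\end{equation}
with $\psi_{0,m}=0$ and $\psi_{1,m}=\alpha_m$. The boundary field $\alpha$ is non-random, bounded and not identically zero. In class (B) we also require $\alpha_m\ge0$. A point source means $\alpha_m=\delta_{m,0}$. For $\phi_{n,m}=(-1)^{n-1}\psi_{n,m}$ the equation becomes
\begin{equation}\label{wave}
\phi_{n+1,m}+\phi_{n-1,m}-\phi_{n,m+1}-\phi_{n,m-1}=(\varepsilon_{n,m}-E)\phi_{n,m}.
\end{equation}
In the rest of this section $E=0$ and $aW>1$.

Let $o=(0,0)$ and $\ee=(1,0)$. Let $\mathcal{C}$ be the set of all sums of the vectors $(1,\pm1)$, including the empty sum. We write $x\to y$ if $y-x\in\ee+\mathcal{C}$. The left-hand side of eq.~(\ref{wave}) is a discrete wave operator. Substitution shows that its response to a point source equals 1 if $o\to y$, and 0 otherwise. Equivalently, the response is 1 precisely when $|m|\le n-1$ and $n-1-m$ is even.

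Let $\mathcal{G}(x,y)$ be the solution with disorder which vanishes in the layer of $x$ and, in the next layer, equals 1 at $x+\ee$ and 0 elsewhere. Iteration gives
\begin{equation}\label{chain2}
\mathcal{G}(x,y)=\sum_{k\ge0}\ \sum_{x\to x_1\to\dots\to x_k\to y}\varepsilon_{x_1}\cdots\varepsilon_{x_k}.
\end{equation}
This is eq.~(\ref{form}) with all weights equal to 1. By linearity,
\begin{equation}\label{lin}
\phi(y)=\sum_m\alpha_m\,\mathcal{G}((0,m),y),\qquad\frac{\partial\phi(y)}{\partial\varepsilon_x}=\phi(x)\,\mathcal{G}(x,y).
\end{equation}

Let $N_k(y)$ be the number of chains with $k$ sites between $o$ and $y$. A single step advances by $j$ layers in $j$ ways, and $\sum_j jz^{-j}=z/(z-1)^2$. With $z=e^t$, $t>0$, it follows that
\begin{equation}\label{count}
\sum_{n,m}e^{-tn}N_k(n,m)=[2\sinh(t/2)]^{-2(k+1)}.
\end{equation}
For centred potentials different chains are orthogonal, so that $\langle\mathcal{G}(o,y)^2\rangle=\sum_k\sigma^{2k}N_k(y)$. Summing eq.~(\ref{count}) over $k$ with these weights reproduces the filter $[1-\sigma^2z/(z-1)^2]^{-1}$ of ref.~\cite{Kuzovkov}, and with it eq.~(\ref{old}).

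\subsection{The degree as an exclusion process}\label{tasep}

Let $K(x,y)$ be the degree of $\mathcal{G}(x,y)$ in $W$, that is, the size of the longest impurity chain between $x$ and $y$. Put $K_{n,m}=K(o,(n,m))$. The relation $x\to(n+1,m)$ holds precisely when $x\to(n,m-1)$, or $x\to(n,m+1)$, or $x=(n,m)$. Hence
\begin{equation}\label{rec}
K_{n+1,m}=\max\{K_{n,m-1},\ K_{n,m+1},\ K_{n,m}+1\},
\end{equation}
where the third entry is present only if $\eta_{n,m}=1$.

Define $h_{n,m}$ by the same recursion, starting from $h_{1,m}=-|m|$. If neighbouring heights differ by exactly 1, the recursion reads
\begin{equation}\label{rule}
h_{n+1,m}=\cases{h_{n,m}-1&if $m$ is a local maximum and $\eta_{n,m}=0$,\\ h_{n,m}+1&otherwise.\\}
\end{equation}
This rule preserves the unit differences, so it holds for all $n$. It shows that $h_{n,m}\le n-1-|m|$, and that the two sides of this inequality have the same parity.

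We claim that
\begin{equation}\label{Kh}
K_{n,m}=h_{n,m}\ \ {\rm if}\ h_{n,m}\ge0,\qquad K_{n,m}=-\infty\ \ {\rm if}\ h_{n,m}<0.
\end{equation}
This holds for $n=1$. The induction step could fail only if an impurity raised a local maximum from height $-1$ to height $0$. But $h_{n,m}=-1$ implies that $|m|\le n$ and that $n-m$ is even. Then $o\to(n,m')$ for a neighbour $m'$ of $m$. Hence $K_{n,m'}\ge0$, and by the induction hypothesis $h_{n,m'}\ge0$. So $m$ is not a local maximum, and eq.~(\ref{Kh}) follows.

The profile $n-1-h_{n,m}$ starts from the wedge $|m|$. In each step every local minimum is raised by 2 with probability $1-\rho$, independently of the others. This is the corner growth model of refs.~\cite{JPS,Johansson}. Its slopes form the exclusion process with parallel update and hopping probability $1-\rho$.

\subsection{Last-passage times}

Place independent weights on an $i\times i$ square, each equal to $l\ge0$ with probability $(1-\rho)\rho^l$. Let $T_i$ be the largest total weight of an up-right path between opposite corners. In the corner growth model, the time at which the $i$th diagonal box is added has the law of $T_i+2i-1$ (ref.~\cite{Johansson}, section 1). This box is present after $n-1$ steps precisely when $n-1-h_{n,0}\ge2i$. Taking complements and using the parity of $h$, we obtain
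\begin{equation}\label{dual}
P(K_{k+2i-1,0}\ge k)=P(T_i\ge k)\qquad(k\ge0,\ i\ge1).
\end{equation}

We use three published facts about $T_i$. Put $\omega=2r/(1-r)$.
\begin{enumerate}
\item For $\epsilon>0$ there is $c>0$ such that, for large $i$, $P(T_i\le(\omega-\epsilon)i)\le e^{-ci^2}$ and $P(T_i\ge(\omega+\epsilon)i)\le e^{-ci}$ (ref.~\cite{Johansson}, theorem 1.1).
\item The variable $(1-r)(T_i-\omega i)/[r(1+r)i]^{1/3}$ converges in law to the Tracy--Widom distribution $F_{\rm GUE}$ (ref.~\cite{Johansson}, theorem 1.2).
\item $T_i$ has the law of the first row $\lambda_1$ of a random partition $\lambda$ under the Schur measure with two sets of $i$ variables equal to $r$ (ref.~\cite{Johansson}, section 2). Under this measure an integer $k$ belongs to $\{\lambda_j-j+1\}_{j\ge1}$ with probability $\sum_{l\ge k}J_l^2$, where
\begin{equation}\label{J}
\sum_{l\in\mathbb{Z}}J_lz^l=\left(\frac{1-r/z}{1-rz}\right)^i,\qquad0<|z|<1/r
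\end{equation}
(ref.~\cite{Okounkov}, theorem 1 and corollary 1).
\end{enumerate}

In eq.~(\ref{dual}) the layer is $n=k+2i-1$. The ratio $k/i=2k/(n+1-k)$ increases with $k$ and equals $\omega$ at $k=r(n+1)$. Fact (i) therefore gives $K_{n,0}/n\to r$ with probability one. For $0<\epsilon<r$ and large $n$ it also gives
\begin{equation}\label{tail}
P(K_{n,0}\le(r-\epsilon)n)\le e^{-c'n^2}.
\end{equation}

For $k=rn+\xi n^{1/3}+O(1)$ we have $k-\omega i=\xi n^{1/3}/(1-r)+O(1)$ and $i\sim(1-r)n/2$. Fact (ii) then shows that
\begin{equation}\label{TWK}
\frac{K_{n,0}-rn}{[r(1-\rho)n/2]^{1/3}}\ \longrightarrow\ F_{\rm GUE}\quad\hbox{in law}.
\end{equation}

\subsection{Z-transform of the exponential moments}

For $s>0$ put $M_{n,m}=\langle\exp(sK_{n,m})\rangle$. Since $\mathcal{C}$ is closed under addition, chains can be joined:
\begin{equation}\label{super}
K(x,y')\ge K(x,y)+K(y-\ee,y').
\end{equation}
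The two terms on the right involve disjoint sets of layers. Hence $M_{n+n'-1,m+m'}\ge M_{n,m}M_{n',m'}$. Fekete's lemma shows that
\begin{equation}\label{Lam}
\Lambda(s)=\lim_{n\to\infty}n^{-1}\ln M_{n,0}
\end{equation}
exists and that $M_{n,0}\le e^{(n-1)\Lambda}$. By reflection symmetry $M_{n,m}^2\le M_{2n-1,0}$. So for all $n$, $m$ and $k$,
\begin{equation}\label{cher}
P(K_{n,m}\ge k)\le e^{-sk}M_{n,m}\le e^{n\Lambda(s)-sk}.
\end{equation}
Eq.~(\ref{super}) also gives $K_{n,m}\ge K_{n-|m|,0}$ for $n>|m|$. Lower bounds for the column $m=0$ therefore carry over to any fixed column.

The function $\Lambda$ encodes the upper large deviations of the growth model, which were studied in refs.~\cite{Sepp98,Johansson}. We derive it directly in the form we need. It is the value of $t$ which separates convergence from divergence of $\sum_ne^{-tn}M_{n,0}$.

Let $0<t<s$ and $R=e^{(s-t)/2}>1$. The quantity $e^{sK}$ is comparable to the sum of $e^{sk}$ over those $k\in[0,K]$ which have the parity of $K$. By eq.~(\ref{dual}) the series therefore converges precisely when
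\begin{equation}\label{series}
\sum_{i\ge1}e^{-2ti}\sum_{k\ge0}R^{2k}P(T_i\ge k)<\infty .
\end{equation}
The largest element of $\{\lambda_j-j+1\}$ is $\lambda_1$. Fact (iii) and a union bound give
\begin{equation}
J_k^2\le P(T_i\ge k)\le\sum_{l\ge k}(l-k+1)J_l^2 .
\end{equation}
The inner sum in eq.~(\ref{series}) thus lies between $\sum_{l\ge0}R^{2l}J_l^2$ and $(1-R^{-2})^{-2}$ times this quantity. The function (\ref{J}) has modulus 1 on the unit circle. Including the terms with $l<0$ therefore adds at most 1 and does not affect convergence.

If $rR\ge1$, the sum diverges already for $i=1$, where $J_l=(1-r^2)r^l$ for $l\ge0$. If $rR<1$, Parseval's identity expresses it as the mean squared modulus of the function (\ref{J}) on the circle $|z|=R$. The squared modulus of $(1-r/z)/(1-rz)$ is a fractional linear function of $\cos(\arg z)$, and it is largest at $z=R$. The $i$th root of the mean therefore tends to $[(1-r/R)/(1-rR)]^2$.

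In both cases the series converges if $1-r/R<e^t(1-rR)$, and diverges under the opposite strict inequality. After multiplication by $e^{-t/2}$, the condition for convergence reads $\sinh(t/2)>r\sinh(s/2)$. The threshold lies in $(0,s)$, and so
\begin{equation}\label{disp}
\sinh\frac{\Lambda(s)}{2}=r\sinh\frac s2 .
\end{equation}

For $s\ge0$ the derivative $\Lambda'=r\cosh(s/2)[1+r^2\sinh^2(s/2)]^{-1/2}$ increases from $r$ to 1. Thus $\Lambda$ is convex. For $W\ge1$ we define
\begin{equation}\label{F}
F_\delta(W)=\frac{\Lambda(\delta\ln W)}{\delta}=\frac2\delta\arsinh\left[\sqrt\rho\,\sinh\frac{\delta\ln W}{2}\right],
\end{equation}
and $F_0(W)=\sqrt\rho\,\ln W$. This function is continuous and non-decreasing in $\delta\ge0$.

\subsection{Lower bounds}\label{lower}

In class (B) all terms are non-negative. If $\alpha_{m_0}>0$, then $\phi(y)\ge\alpha_{m_0}W^{K((0,m_0),y)}$. The limit $K_{n,0}/n\to r$ and eq.~(\ref{Lam}) give $\gamma_\delta^-\ge F_\delta(W)$ for all $\delta\ge0$.

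In class (C) we condition on all impurity positions, and on the $v$ in the layers preceding a given site $x$. This fixes $\phi(x)$. Suppose that $x$ is an impurity, that $\phi(x)\ne0$ and that $K=K(x,y)\ge0$. We average first over $v_x$, using eq.~(\ref{lin}), and then along a longest chain as in section \ref{general}. The conditional means satisfy
\begin{eqnarray}
\langle|\phi(y)|^{-\theta}\rangle'\le|\phi(x)|^{-\theta}(a_\theta W)^{-\theta(K+1)},\label{neg2}\\
\langle|\phi(y)|^{\delta}\rangle'\ge|\phi(x)|^{\delta}(aW)^{\delta(K+1)}.\label{pos2}
\end{eqnarray}

For $\delta>0$ take $x=(1,m_0)$ with $\alpha_{m_0}\ne0$. This site is an impurity with probability $\rho$, independently of $K(x,y)$. Eqs.~(\ref{pos2}) and (\ref{Lam}) give $\gamma_\delta^-\ge F_\delta(aW)$.

For $\delta=0$ we need an impurity with $\phi(x)\neq0$. The recursion is reversible, so $\phi$ cannot vanish on two consecutive layers. In each of the infinitely many layers where it does not vanish, select the first site with $\phi\ne0$ in a fixed enumeration. The selection depends only on earlier layers, so the selected site is an impurity with conditional probability $\rho$. A suitable $x$ therefore exists with probability one.

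Now choose $\theta$ so small that $a_\theta W>1$. For each of the countably many $x$, eq.~(\ref{neg2}) and the Borel--Cantelli lemma give $\gamma_0^-\ge r\ln(a_\theta W)$ almost surely on the event that $x$ is suitable. Letting $\theta\to0$ we obtain $\gamma_0^-\ge F_0(aW)$.

\subsection{Upper bounds}\label{upper}

The bound (\ref{maj}) is too crude at small $\rho$, because $\kappa$ does not vanish with $\rho$. We now estimate $\mathcal{G}(o,y)$ more carefully, uniformly over the sites $y$ of layer $n$. The sum in eq.~(\ref{lin}) has fewer than $2n$ non-zero terms, so the same exponential bounds will hold for $\phi$.

Write $\mathcal{G}(o,y)=\sum_{k<n}W^k\Phi_k$, where $\Phi_k$ collects the chains of size $k$. Then
\begin{equation}
\langle|\Phi_k|^q\rangle\le\|v\|_q^{qk}\rho^kN_k(y).
\end{equation}
For $q=1$ this is the triangle inequality. For $q=2$ it follows from orthogonality, provided that $\langle v\rangle=0$. Let $q$ be one of these two values and let $0<\delta\le q$. Define
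\begin{equation}
\beta=\delta/q,\qquad s=\delta\ln(W\|v\|_q),\qquad2\sinh(\Lambda_1/2)=re^{s/2}.
\end{equation}
Eq.~(\ref{count}) with $t=\Lambda_1$ gives $\rho^kN_k(y)\le\rho^{-1}e^{n\Lambda_1-sk}$.

The coefficient $\Phi_k$ vanishes unless $K(o,y)\ge k$. H\"older's inequality and eq.~(\ref{cher}) therefore give
\begin{eqnarray}
\langle|W^k\Phi_k|^\delta\rangle&\le&W^{\delta k}\,P(K(o,y)\ge k)^{1-\beta}\,\langle|\Phi_k|^q\rangle^{\beta}\nonumber\\
&\le&\rho^{-\beta}\exp\{n[\Lambda(s)+\beta(\Lambda_1-\Lambda(s))]\}.\label{holder}
\end{eqnarray}
The last expression does not depend on $k$, and there are only $n$ values of $k$.

To simplify the exponent, consider the concave function $f(w)=2\arsinh(rw/2)$, $w\ge0$, at $w_0=2\sinh(s/2)$. We have $\Lambda(s)=f(w_0)$ and $\Lambda_1=f(w_0+e^{-s/2})$. Hence
\begin{equation}
\Lambda_1-\Lambda(s)\le f'(w_0)e^{-s/2}\le f'(w_0)\cosh(s/2)=\Lambda'(s).
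\end{equation}
By convexity of $\Lambda$, the square bracket in eq.~(\ref{holder}) is at most $\Lambda(s+\beta)$. This means that
\begin{equation}\label{b}
\gamma_\delta^+\le F_\delta(bW),\qquad b=e^{1/q}\|v\|_q .
\end{equation}
Since $b$ does not depend on $\delta$, eq.~(\ref{order}) extends this bound to $\delta=0$.

It remains to treat general $\delta>1$, assuming $\|v\|_\delta<\infty$. Up to a free term equal to 0 or 1, $\mathcal{G}(o,y)$ is the sum of $\varepsilon_x\mathcal{G}(o,x)$ over the sites $x\to y$ in layers $n_x\ge1$. When these sites are ordered by layers, the variables $d_x=(\varepsilon_x-\langle\varepsilon\rangle)\mathcal{G}(o,x)$ are martingale differences.

For $1<\delta\le2$, Burkholder's inequality \cite{Burkholder} bounds $\|\sum d_x\|_\delta$ by a constant times $(\sum\|d_x\|_\delta^\delta)^{1/\delta}$. For $\delta>2$ its Rosenthal form \cite{Burkholder} contains the additional term $\|\sum\langle d_x^2\,|\,{\rm past}\rangle\|_{\delta/2}^{1/2}$. Put $Y(x)=\|\mathcal{G}(o,x)\|_\delta$. Using Minkowski's inequality and $|\langle\varepsilon\rangle|\le\rho W\|v\|_1$, we find
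\begin{equation}\label{ros}
Y(y)\le1+C_\delta W\|v\|_\delta\sum_q\Big(\rho\sum_{x\to y}Y(x)^q\Big)^{1/q}.
\end{equation}
Here $C_\delta\ge1$ depends only on $\delta$. The index $q$ takes the values 1 and $\delta$, and also 2 if $\delta>2$.

Take $b=24C_\delta\|v\|_\delta$ and $\gamma=F_\delta(bW)$. Since $bW>2$ and $\gamma\ge F_q(bW)$, we have $2\sinh(q\gamma/2)\ge\frac12r(bW)^{q/2}$. Suppose that $Y(x)\le2e^{\gamma n_x}$ in all layers before layer $n$. By eq.~(\ref{count}) with $k=0$, each term of the sum over $q$ in eq.~(\ref{ros}) is then at most $8e^{\gamma n}/(bW)$. There are at most three terms, so $Y(y)\le1+e^{\gamma n}\le2e^{\gamma n}$. This completes the induction and proves $\gamma_\delta^+\le F_\delta(bW)$.

\section{Results}

\subsection{Case $E=0$}

Sections \ref{lower} and \ref{upper} together prove our main result.

\medskip\noindent
\emph{Let $E=0$, $0<\rho<1$ and $W>1/a$. Let the disorder belong to class (C) or (B), and let the boundary field be as in section 3.1. For every $\delta\ge0$, with $\|v\|_\delta<\infty$ if $\delta>1$,}
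\begin{equation}\label{main}
F_\delta(aW)\le\gamma_\delta\le F_\delta(bW),
\end{equation}
\emph{where $F_\delta$ is given by eq.~(\ref{F}). The constant $b$ does not depend on $\rho$, $W$ or the boundary field. One can take $b=e\|v\|_1$ for $\delta\le1$, and $b=\sqrt e\,\|v\|_2$ for $\delta\le2$ if $\langle v\rangle=0$.}
\medskip

Equivalently, each of $\gamma_\delta^\pm$ satisfies
\begin{equation}\label{eff}
\sinh\frac{\delta\gamma_\delta}{2}=\sqrt\rho\,\sinh\frac{\delta\ln W_{\rm eff}}{2},\qquad a\le\frac{W_{\rm eff}}{W}\le b,
\end{equation}
where for $\delta=0$ one divides by $\delta$ and takes the limit. For centred disorder eq.~(\ref{old}) is the case $\delta=2$, with $W_{\rm eff}-W_{\rm eff}^{-1}=W\|v\|_2$.

For the binary alloy with any $W>1$, the quenched exponent obeys
\begin{equation}
\sqrt\rho\,\ln W\le\gamma_0\le\sqrt\rho\,(\ln W+1).
\end{equation}
For impurity potentials uniformly distributed in $[-W,W]$ we have $a=1/e$ and $b=\sqrt{e/3}<1$. For any $W>e$, therefore,
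\begin{equation}\label{box}
\sqrt\rho\,(\ln W-1)\le\gamma_0\le\sqrt\rho\,\ln W .
\end{equation}
In both classes $\gamma_0/\ln W\to\sqrt\rho$ as $W\to\infty$, with a relative error $O(1/\ln W)$ uniform in the concentration. The square root shows that $\gamma_0$ has no expansion in integer powers of $\rho$. In 1-D the corresponding coefficient $\rho/(2-\rho)$ is analytic at $\rho=0$.

The second moment is not a reliable measure of the typical growth. Keep $\sigma^2=\rho W^2/3$ fixed in eq.~(\ref{box}) and let $W\to\infty$. Then $\gamma_2$ does not change, whereas $\gamma_0\sim\sqrt3\,\sigma W^{-1}\ln W\to0$.

\subsection{Case $E\neq0$}

Consider class (C) with a point source. By eq.~(\ref{wave}), the response without disorder is now $\sum_k(-E)^kN_k(n,m)$. Only values of $k$ with the parity of $n-1-m$ contribute, so all terms have the same sign. For $|m|\le n-1$ either $N_0$ or $N_1$ is positive, and outside this region all $N_k$ vanish.

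Eq.~(\ref{form}) therefore holds with $g_0=\min(1,|E|)$. The steps of a chain now lie in $\ee+\mathcal{D}$, where $\mathcal{D}=\{(n,m):|m|\le n\}$, with no condition on the parity. Eq.~(\ref{super}) remains valid. By Kingman's theorem \cite{Kingman}, $K_{n,0}/n$ converges almost surely to a constant $u(\rho)$ which does not depend on $E$.

To estimate this constant, pair each site $x$ having even $n+m$ with $x+\ee$. The pairs form a square lattice with basis $(1,\pm1)$. The region relevant for $K_{n,0}$ is a square of side $n/2+O(1)$.

Along a chain, successive pairs differ by an element of $\mathcal{C}$. Hence $K_{n,0}$ is at most a last-passage time with weights $\eta_x+\eta_{x+\ee}$. For $\rho<1/2$ these weights are stochastically dominated by geometric weights of parameter $2\rho$, to which fact (i) applies.

Conversely, a pair contains an impurity with probability $\rho'=2\rho-\rho^2$. Any sequence of such pairs which increases strictly in both coordinates yields a chain. In a square of side $i$ the longest such sequence has length asymptotic to $2i\sqrt{\rho'}/(1+\sqrt{\rho'})$ \cite{Sepp97}. Together with eq.~(\ref{rough}) this proves the following.

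\medskip\noindent
\emph{For every fixed $E\ne0$ one has $\gamma_0=u(\rho)\ln W+O(1)$ as $W\to\infty$. For $\rho<1/2$,}
\begin{equation}
\frac{\sqrt{\rho'}}{1+\sqrt{\rho'}}\le u(\rho)\le\frac{\sqrt{2\rho}}{1-\sqrt{2\rho}} .
\end{equation}

Thus $u(\rho)\sim\sqrt{2\rho}$ for dilute impurities. The coefficient of $\ln W$ has an anomaly at the band centre, where it is smaller by a factor which tends to $\sqrt2$ as $\rho\to0$.

\subsection{Self-averaging and fluctuations}

We return to $E=0$. In ref.~\cite{Kuzovkov} the second branch of the filter is attributed to a separate class of realizations with bounded solutions. Eq.~(\ref{box}) applies inside the proposed region $\sigma<2$ whenever $\rho<12/W^2$. It shows that, for any given boundary field, the realizations with a bounded solution have probability zero. We make no statement about boundary fields adapted to the realization.

Slow growth can also be tested with negative moments. Take class (C), a point source and odd $n$, so that $K_{n,0}\ge0$. If $0<\theta<1$ and $a_\theta W\ge1$, eqs.~(\ref{neg}) and (\ref{tail}) give
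\begin{equation}
\langle|\psi_{n,0}|^{-\theta}\rangle\le(a_\theta W)^{-\theta(r-\epsilon)n}+e^{-c'n^2}.
\end{equation}
Power means increase with their order. Along odd $n$ we therefore have
\begin{equation}
\sqrt\rho\,\ln(a_\theta W)\le\gamma_{-\theta}\le\sqrt\rho\,\ln(bW),
\end{equation}
with $b$ from eq.~(\ref{b}). In class (B) the same holds for all $\theta>0$, with $a_\theta=1$. The mean of the logarithm, which is the definition of $\gamma_0$ in ref.~\cite{Kuzovkov}, lies between the orders $-\theta$ and $\delta>0$. Along odd $n$ it therefore also obeys eq.~(\ref{main}) with $\delta=0$.

Now let $W\to\infty$ with $s=\delta\ln W$ fixed. The bounds show that $\delta\gamma_\delta$ tends to $rs$ for $s\le0$, and to
\begin{equation}
\Lambda(s)=rs+\frac{r(1-\rho)}{24}s^3+O(s^5)
\end{equation}
for $s\ge0$. The limiting function has a jump in its third derivative at $s=0$. It has no quadratic term, in contrast to a log-normal law whose variance is proportional to $n$.

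The fluctuations themselves can be identified when $W$ grows with $n$. For a point source, eqs.~(\ref{neg}) and (\ref{maj}) imply that $|\ln|\psi_{n,0}|-K_{n,0}\ln W|\le Cn$ with probability tending to one, where $C$ does not depend on $W\ge1$. In class (B), positivity replaces eq.~(\ref{neg}). Eq.~(\ref{TWK}) then yields the following.

\medskip\noindent
\emph{If $\rho$ is fixed and $n^{-2/3}\ln W\to\infty$ as $n\to\infty$, then}
\begin{equation}\label{TW}
\frac{\ln|\psi_{n,0}|-\sqrt\rho\,n\ln W}{[\sqrt\rho\,(1-\rho)n/2]^{1/3}\ln W}\ \longrightarrow\ F_{\rm GUE}\quad\hbox{\emph{in law}}.
\end{equation}

\subsection{Finite-size scaling}

Consider a periodic strip of even width $L=2\ell$ at $E=0$. The response without disorder is the sum of the periodic images of the response on the plane. It is at least 1 wherever a step is allowed. Eq.~(\ref{form}) thus holds with positive weights and $g_0=1$. Section \ref{tasep} applies up to eq.~(\ref{Kh}), with $|m|$ the distance on the ring.

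The slopes of $h$ form a finite irreducible Markov chain. Its stationary law is known \cite{Schreck}: a profile with $\nu$ local maxima has weight $\rho^{-\nu}$. The check is short. Lowering $j$ given maxima has probability $(1-\rho)^j\rho^{\nu-j}$, so the weight carried by this transition is $(\rho^{-1}-1)^j$. The predecessors of a profile correspond to the subsets of its $\nu'$ minima. Summation over these subsets gives $\rho^{-\nu'}$, and on a ring $\nu'$ is also the number of maxima.

There are $(2\ell/\nu){\ell-1\choose\nu-1}^2$ slope configurations with $\nu$ maxima. By eq.~(\ref{rule}) and the ergodic theorem, every height grows with speed $u_L=1-(1-\rho)\langle\nu\rangle/\ell$ (for the current on a ring see also ref.~\cite{Kanai}). With $j=\ell-\nu$ this becomes
\begin{equation}
u_L=1-(1-\rho)\frac{\sum_j{\ell-1\choose j}^2\rho^j}{\sum_j{\ell\choose j}{\ell-1\choose j}\rho^j}.
\end{equation}
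Pascal's rule simplifies it to
\begin{equation}\label{uL}
u_L=\frac{\sum_{j=0}^{\ell}j{\ell\choose j}^2\rho^j}{\sum_{j=0}^{\ell}(\ell-j){\ell\choose j}^2\rho^j}.
\end{equation}
For example, $u_4=\rho(2+\rho)/(1+2\rho)$.

The entries of the product of transfer matrices are finitely many amplitudes $\pm\mathcal{G}(x,y)$, with $x$ in layer 0 or 1. Eq.~(\ref{rough}) applies to each of them, in class (B) by positivity. We conclude the following.

\medskip\noindent
\emph{For every even $L$ and every $W\ge1$, the largest Lyapunov exponent of the strip satisfies}
\begin{equation}
u_L\ln(aW)\le\gamma_0(L)\le u_L\ln W+\ln(3+\|v\|_1).
\end{equation}

For fixed $\rho$ and large $L$, the weights ${\ell\choose j}^2\rho^j$ concentrate at $j/\ell=r/(1+r)$. Hence $u_L\to\sqrt\rho$, in agreement with eq.~(\ref{main}).

If instead $\rho\to0$ and $L\to\infty$ with $\sqrt\rho\,L\to X\in(0,\infty)$, the weights tend to $(X/2)^{2j}/(j!)^2$. Dominated convergence gives
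\begin{equation}
\lim_{W\to\infty}\frac{\gamma_0(L)}{\gamma_0(\infty)}=\frac{u_L}{\sqrt\rho}\ \longrightarrow\ \frac{I_1(X)}{I_0(X)},
\end{equation}
where $I_0$ and $I_1$ are modified Bessel functions. This is a counterpart, for the logarithm, of the second-moment scaling function of ref.~\cite{Kuzovkov}. Its argument is the width in units of the mean distance between impurities. It differs from the usual variable $L\gamma_0(\infty)$ by the factor $\ln W$.

\section{Conclusion}

At the band centre of the square lattice, the degree of the wave function in the impurity strength is the height of an exactly solvable growth process. This identity holds for every realization and every concentration. It gives the generalized Lyapunov exponents of all non-negative orders, the quenched one included, in the single formula (\ref{eff}). The only undetermined quantity is a bounded factor in $W$, and the known second-moment solution is the case $\delta=2$.

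The scope of these results is limited in three ways.
\begin{enumerate}
\item Like the exponent of ref.~\cite{Kuzovkov}, ours describe the fastest growth of the solution. Localization lengths are governed by the slowest exponents, about which we claim nothing.
\item The formulae become exact as $W\to\infty$. At finite $W$ and infinite width we have two-sided bounds on the upper and lower limits, and we have not proved that these limits coincide. The bounded correction involves the number of nearly longest chains, a problem related to increasing subsequences at finite temperature \cite{Franz}. Weak scatterers, $aW\le1$, are not covered by eq.~(\ref{main}).
\item The Tracy--Widom law (\ref{TW}) is proved only when $W$ grows with the length. Away from the band centre we have found the coefficient $u(\rho)$ explicitly only in the dilute limit.
\end{enumerate}

\end{document}
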